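\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\les}{\lesssim}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise convergence with a common shift]{Pointwise convergence of
polynomial multiple ergodic averages with a common polynomial shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the averages
$$\frac1{N^2}\sum_{m,n\le N}\Lambda(m)\Lambda(n)\,
f_1(T^{Q(m)+P_1(n)}x)\cdots f_k(T^{Q(m)+P_k(n)}x)$$
converge almost everywhere. Here $T$ is an invertible probability-preserving
transformation, the $f_i$ are bounded, $P_1,\dots,P_k$ are \emph{arbitrary}
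integer polynomials, and $Q$ is any integer polynomial of larger degree.
Either von Mangoldt weight may be omitted. This follows from a stronger
fact: the mean convergence theorems of Host--Kra, Leibman and
Wooley--Ziegler hold along the polynomial orbit of almost every point.
The proof uses no multilinear Weyl inequality for $P_1,\dots,P_k$. It needs
only a crude bound for fluctuations on residue classes that is uniform in the
modulus. The one-variable problem, with no shift $Q(m)$, is not settled here.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and statement of the main results}
Let $(X,\nu,T)$ be an invertible probability-preserving system, and write
$\E$ for the average over a finite set. For $P_1,\dots,P_k\in\Z[n]$ and a
weight $w\in\{1,\Lambda\}$ put
\begin{equation}\label{A}
A_N(x):=\E_{n\in[N]}\,w(n)\,f_1(T^{P_1(n)}x)\cdots f_k(T^{P_k(n)}x).
\end{equation}

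\subsubsection{Unweighted averages}
For $w=1$ and bounded $f_i$, Host--Kra \cite{HKp} and Leibman \cite{Lp}
proved that $A_N$ has a limit $A_\infty$ in $L^2(X)$. The
Furstenberg--Bergelson--Leibman conjecture \cite{BL} predicts convergence
almost everywhere, also for polynomials in several variables. Bourgain
treated one polynomial \cite{B89} and two linear polynomials \cite{B90}.
Distinct degrees were treated in \cite{KMT,KMPWW}. Recent preprints cover
three linear iterates, and any number of them for mixing systems (see
\cite{OAI}), and one function on a nilpotent group \cite{Song}.

\subsubsection{Prime-weighted averages}
For $w=\Lambda$ the mean limit $A_\infty$ exists by Wooley--Ziegler
\cite{WZ}. Pointwise convergence is known for one polynomial \cite{Nair},
for two linear polynomials \cite{FK}, and, by Mirek--Wan--Wright \cite{MWW},
for distinct degrees. Question 1 of \cite{MWW} asks about arbitrary
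polynomials. The method of \cite{KMT,KMPWW,MWW} starts by restricting the
spectrum of every $f_i$ to major arcs. This is impossible for families such
as $(n,2n,3n)$ or $(n,2n,n^2)$, whose obstructions are nilsequences.

\subsubsection{Averages with a second variable}
For arbitrary polynomials, the closest result we know is due to Chu and
Frantzikinakis \cite{CF}. They allow noncommuting transformations and prove
pointwise convergence for the iterates $m+P_i(n)$, where $m$ runs through an
interval much longer than the values $P_i(n)$. See also \cite{HSY} for
linear $P_i$. Their argument uses the translation invariance of that
interval. We replace the interval by the values of a polynomial, at integers
or at primes.

\subsubsection{Statement of the main result}
\begin{thm}[Main result]\label{main}
Let $P_1,\dots,P_k\in\Z[n]$ have degree at most $d$. Let $Q\in\Z[m]$ and
$L\in\Z_+$ satisfy $L\deg Q>d$, and let $v,w\in\{1,\Lambda\}$. Let
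$f_i\in L^{q_i}(X)$, where $1<q_i<\infty$ and $\sum_i1/q_i<1$. Then the
following hold for almost every $x\in X$.
\begin{itemize}
\item[\rm(i)] (Mean convergence along the orbit of $x$)
$$\lim_{N\to\infty}\E_{m\in[N^L]}\,v(m)\,|A_N-A_\infty|(T^{Q(m)}x)=0.$$
\item[\rm(ii)] (Pointwise ergodic theorem) The averages
$$\E_{m\in[N^L]}\E_{n\in[N]}\,v(m)w(n)\prod_{i=1}^kf_i(T^{Q(m)+P_i(n)}x)$$
converge as $N\to\infty$.
\end{itemize}
\end{thm}

Part (i) lets us replace each polynomial in the distinct-degree theorems by
an arbitrary polynomial configuration in a variable of its own.

\begin{cor}\label{cor}
Let $Q_1,\dots,Q_r\in\Z[m]$ be nonconstant with distinct degrees. Let
$P_{j,i}\in\Z[n]$ be finitely many polynomials with
$\deg P_{j,i}<L\deg Q_j$, and let $f_{j,i}\in L^\infty(X)$. For
$v,w\in\{1,\Lambda\}$ the averages
$$\E_{m\in[N^L]}\E_{n_1,\dots,n_r\in[N]}\,v(m)\prod_{j=1}^r
\Big(w(n_j)\prod_if_{j,i}(T^{Q_j(m)+P_{j,i}(n_j)}x)\Big)$$
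converge almost everywhere.
\end{cor}
\begin{proof}
The inner averages are uniformly bounded, so by Theorem \ref{main}(i) each
may be replaced by its mean limit. Now apply \cite{KMPWW} if $v=1$ and
\cite{MWW} if $v=\Lambda$.
\end{proof}

Some comments are in order.
\begin{enumerate}
\item With $L=1$, part (ii) is a two-variable case of the
Furstenberg--Bergelson--Leibman conjecture over squares, together with its
prime analogue. The $P_i$ may have equal degrees and may satisfy any linear
or nonlinear relations. Each $f_i$ is sampled at no more than $N^2$ points
of an orbit segment of length about $N^{\deg Q}$.

\item Part (i) does not follow formally from convergence on intervals. Let
$X=\hat\Z$, $Tx=x+1$ and $F_N(x)=1_{x-a\text{ is a square mod }q}$. As $N$
grows, let $q$ run slowly through the primorials, and for each $q$ let $a$
run through all residues. The means of $F_N$ on orbit segments of length at
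least $N$ tend to $0$ uniformly. Yet
$\limsup_N\E_{m\in[N]}F_N(T^{m^2}x)=1$ for every $x$.

\item The theorem falls short of \cite[Question 1]{MWW}, which has no
variable $m$. Our proof needs the residues of $m$ and $n$ to be independent,
so it does not cover the diagonal $m=n$ either.
\end{enumerate}

\subsection{Reduction to uniform functions}
Put $M_NF(x):=\E_{m\in[N^L]}v(m)F(T^{Q(m)}x)$, and let $\hk{\cdot}_s$ be the
Host--Kra seminorms \cite{HK}. We shall prove the following.

\begin{thm}\label{unif}
In the setting of Theorem \ref{main}, assume that the system is ergodic,
that the $P_i$ and their pairwise differences are nonconstant, and that $Q$
has positive leading coefficient. There is $s=s(k,d)$ with the following
property. If $f_1,\dots,f_k:X\to[-1,1]$ and $\hk{f_i}_s=0$ for some $i$,
then $M_N(A_N^2)\to0$ almost everywhere.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} (accepting Theorem \ref{unif})]
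By \cite{B89,Nair}, averages of one function along a polynomial, with weight
$1$ or $\Lambda$, converge almost everywhere and satisfy a maximal
inequality on $L^q$ for $q>1$. Hence (i) implies (ii). By these inequalities
and H\"older's, it suffices to prove (i) for real $f_i$ bounded by $1$.

Pass to a standard factor and then to its ergodic components. Since
$A_N\to A_\infty$ almost everywhere along a subsequence, $A_\infty$ is also
the mean limit on almost every component. Merge functions whose polynomials
differ by a constant, and factor out a function whose polynomial is
constant. If needed, replace $T$ by $T^{-1}$ and negate all polynomials.

The quantity $\mathcal E:=\limsup_NM_N|A_N-A_\infty|$ is subadditive in each
$f_i$. By \cite{HK}, each $f_i$ is a sum of three functions bounded by $2$:
one with vanishing seminorm $\hk{\cdot}_s$, one with $L^2$ norm at most
$\varepsilon$, and a continuous function on a nilsystem factor. For a term
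containing a function of the first kind, Theorem \ref{unif} gives
$A_\infty=0$ on integrating, and then $\mathcal E=0$. A term containing a
function of the second kind has $\|\mathcal E\|_2\les\varepsilon$. For the
remaining term $A_N$ converges pointwise \cite{Ln,E}. Thus
$\sup_{N\ge N_0}|A_N-A_\infty|\to0$ in $L^2$ as $N_0\to\infty$, and the
maximal inequality for $M_N$ gives $\mathcal E=0$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Overview of the proof}
The circle method is applied only to the linear operator $M_N$. It replaces
the values of $Q$ by an interval weighted with the singular series of $Q$.
We insert the primes into this series in batches $(z,z^2]$. As in
\cite{B89,KMT,MWW}, we distinguish scales $N$ that are large compared with
the modulus of a batch from those that are small.

At large scales we need to know that, on a typical residue class, the local
mean of $A_N^2$ fluctuates a bounded number of times (Theorem \ref{var}).
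Across widely separated scales this comes from the inverse theorem for the
Gowers norms. Within a range $[N,N^C]$ it comes from Walsh's reduction
\cite{W}. The bound is far too weak for a Rademacher--Menshov argument.
Instead we split the process into monotone parts. A monotone family is
controlled by a few quantiles, as in the Glivenko--Cantelli theorem, and at
these quantiles we use the decay of complete exponential sums.

At small scales only denominators with boundedly many prime factors above
$z$ matter. Each such set of primes contributes little at every point,
because the value set of $Q$ modulo $p$ is Gowers uniform. A Rosenthal
inequality then gives summable moment bounds.

\subsection{Organization}
Section \ref{s2} collects the results we quote. Section \ref{s3} contains
two fluctuation estimates. Section \ref{s4} reduces Theorem \ref{unif} to
three propositions, which are proved in Sections \ref{s5}, \ref{s6} and
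\ref{s7}.

\section{Notation and preliminaries}\label{s2}
\subsection{Basic notation}
We write $[N]=\Z\cap[1,N]$ and $e(x)=e^{2\pi ix}$. The letter $p$ denotes a
prime. Constants $c,C>0$ and implied constants may depend on the $P_i$, $Q$
and $L$, unless stated otherwise, and may change from line to line. The
parameters $\delta,\eta$ lie in $(0,1/2]$. The norms $U^s$ are the usual
normalized Gowers norms.

For a finite sequence $\beta=(\beta_t)$, let $\Var_\eta(\beta)$ be the least
total variation of a sequence that stays within $\eta$ of $\beta$. We use
three elementary facts.
\begin{itemize}
\item[(V1)] $\Var_{\eta\sum|a_i|}(\sum a_i\beta^i)\le\sum|a_i|\Var_\eta(\beta^i)$.
\item[(V2)] If $\beta$ is cut into $J$ consecutive pieces, then
$\Var_\eta(\beta)$ is at most $2J\|\beta\|_\infty$ plus the sum of
$\Var_\eta$ over the pieces.
\item[(V3)] Start at one end and mark an index whenever the value differs by
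more than $\eta$ from the value at the previous mark. If there are $J$ new
marks, then $\Var_\eta(\beta)\le2J\|\beta\|_\infty$.
\end{itemize}

\subsection{Box norms and nilsequences}
For a real function $f$ on a system, or on $\Z$, put
$$\Box_{q,H}f(x):=\E_{h^0,h^1\in[H]^s}\prod_{\epsilon\in\{0,1\}^s}
f\big(T^{q(h_1^{\epsilon_1}+\dots+h_s^{\epsilon_s})}x\big)\ \ge0.$$
Restriction to a product set does not increase an unnormalized box norm.
Therefore
\begin{equation}\label{box}
\Box_{q,H}f(x)\les\|h\mapsto f(T^{qh}x)\|_{U^s[sH]}^{2^s},\qquad
\Box_{q,H}f\le q^{2s}\,\Box_{1,qH}f.
\end{equation}
In an ergodic system $\int\Box_{1,H}f\to\hk{f}_s^{2^s}$ as $H\to\infty$
\cite{HK}.

\begin{lemma}\label{conc}
Let $R_0,\dots,R_k\in\Z[n]$ have degree at most $d$. Suppose that each
$R_0-R_i$ with $i\ge1$ is nonconstant, with leading coefficient dividing
$q\in\Z_+$. Let $s$ be large in terms of $k,d$. If $f_i:X\to[-1,1]$ satisfy
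$$\Big|\E_{n\in[K]}\int\prod_{i=0}^kf_i\circ T^{R_i(n)}\Big|\ge\delta$$
and $qH\le\delta^CK$, then $\int\Box_{q,H}f_0\ge\delta^C$. Here $C$ depends
only on $k,d,s$.
\end{lemma}
\begin{proof}
We use the theorem of Kravitz--Kuca--Leng \cite{KKL}. For a fixed family of
vector polynomials $\mathbf R_i$ with nonconstant differences, it states the
following. If the normalized count of
$(\mathbf y+\mathbf R_i(n))_i$, $n\in[K]$, for $1$-bounded functions on a
large cube is at least $\delta$, and $K\ge\delta^{-C}$, then the function at
$\mathbf R_0$ has normalized box norm at least $\delta^C$. The sides of that
box are boundedly many copies of $\mathbf a_i[\pm K^{e_i}]$, where
$\mathbf a_in^{e_i}$ is the leading term of $\mathbf R_0-\mathbf R_i$.

Absorb constant terms into the functions and merge equal polynomials. For
each $e\le d$, introduce one basis vector for each value taken by the
coefficients of $n^e$. This lifts the family to one of $O_{k,d}(1)$ vector
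families, with a homomorphism $\pi$ to $\Z$ such that $\pi\mathbf R_i=R_i$.
Moreover $\pi(\mathbf a_i)$ is the leading coefficient of $R_0-R_i$. For $x$
in a set of measure $\gtrsim\delta$, the quoted theorem applies to the
functions $\mathbf y\mapsto f_i(T^{\pi\mathbf y}x)$.

The side $\mathbf a_i[\pm K^{e_i}]$ is invariant under translation by
$(q/\pi(\mathbf a_i))\mathbf a_i[H]$, up to a proportion $O(qH/K)$. By
Cauchy--Schwarz we may replace the sides by these shorter progressions, one
at a time. Integrate in $x$. The number of sides can be increased to $s$,
again by Cauchy--Schwarz.
\end{proof}

We say that a polynomial nilsequence $F(g(\cdot)\Gamma)$ has \emph{size} at
most $\Delta\ge2$ if its dimension is at most $\Delta$, and its complexity
and the Lipschitz norm of $F$ are at most $e^\Delta$. Degrees are always
bounded.

\begin{thm}[Leng--Sah--Sawhney \cite{LSS}]\label{inv}
If $|f|\le1$ and $\|f\|_{U^s[K]}\ge\delta$, then
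$|\E_{[K]}f\psi|\ge\exp(-C\log^C(1/\delta))$ for a nilsequence $|\psi|\le1$
of degree less than $s$ and size at most $C\log^C(1/\delta)$.
\end{thm}

The next statement is the multiparameter equidistribution theorem of
\cite{Leng}, combined with the factorization lemma of that paper. We write
$G_{(r)}$ for the lower central series.

\begin{thm}[Leng \cite{Leng}]\label{equi}
Let $F(g(\cdot)\Gamma)$ be a nilsequence on $\Z^3$ of size at most $\Delta$,
with $G$ of step $r$. Suppose that $F$ is a $G_{(r)}$-vertical character of
frequency $\xi\ne0$ with $|\xi|\le e^\Delta$, and that its mean on a box $B$
has modulus at least $e^{-\Delta}$. Put $\Delta'=\exp(\Delta^C)$. Then
either some side of $B$ is at most $\Delta'$, or $g=\varepsilon g'\gamma$,
where $\varepsilon$ is $\Delta'$-smooth on $B$, $\gamma$ is
$\Delta'$-rational with period at most $\Delta'$, and $g'$ takes values in a
$\Delta'$-rational subgroup $G'$ with $\xi(G'_{(r)})=0$.
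\end{thm}

\subsection{The Cram\'er approximant}
Let $\Lambda_N(n)=\frac{V}{\varphi(V)}1_{(n,V)=1}$, where $V$ is the product
of the primes up to $\exp(\log^{1/10}N)$. Then $\E_{[N]}\Lambda_N\les1$. By
\cite[Theorem 6]{Leng}, \cite[Theorem 2.5]{TT} and Siegel's bound,
\begin{equation}\label{cr1}
\|\Lambda-\Lambda_N\|_{U^s[N]}\les\log^{-2}N.
\end{equation}
Let $z\le\log^{1/100}N$, and let $W\le\exp(\log^{1/10}N)$ have exactly the
primes $p\le z$ as its prime divisors. For $b\in[W]$ coprime to $W$,
\begin{equation}\label{cr2}
\big\|\tfrac{\varphi(W)}{W}\Lambda_N(b+W\cdot)-1\big\|_{U^s[N/W]}\les z^{-c}.
\end{equation}
For squarefree $W$ this is \cite[Corollary 5.3]{TT}, and the proof is the
same in general. Indeed, by the fundamental lemma of the sieve, each term in
the expansion of the norm equals $\prod(1+O(p^{-2}))$, over primes $p>z$, up
to a negligible error.

\subsection{Local densities of $Q$}
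Let $m$ be uniform in $\Z/q\Z$ if $v=1$, and in $(\Z/q\Z)^\times$ if
$v=\Lambda$. Put
$$\sigma_q(y):=q\,\mathbb P(Q(m)\equiv y\bmod q),\qquad
\mathsf G(\theta):=\E\,e(\theta Q(m))\quad(\theta\in\Q/\Z,\ q\theta=0).$$
Then $\sigma_q$ is multiplicative in $q$, and
$\sigma_q(y)=\sum_{q\theta=0}\mathsf G(\theta)e(-\theta y)$. The classical
bound for complete sums \cite{Hua} reads
\begin{equation}\label{gauss}
|\mathsf G(\theta)|\les\operatorname{ord}(\theta)^{-c}.
\end{equation}
Let $\tilde\sigma_p(y)$ be the number of roots of $Q-y$ in $\mathbb F_p$.

\begin{lemma}\label{dens}
For $e'\ge e\ge1$, with normalized norms,
$$\|\sigma_{p^{e'}}-\sigma_{p^e}\|_1\les p^{-ce},\qquad
\|\sigma_{p^e}-\tilde\sigma_p\|_1\les p^{-1},\qquad
\|\tilde\sigma_p-1\|_{U^s(\mathbb F_p)}\les p^{-c}.$$
\end{lemma}
\begin{proof}
If $Q'(m)$ has $p$-adic valuation $a$, Hensel's lemma shows that $Q$ maps
$m+p^{a+1}\Z_p$ uniformly onto $Q(m)+p^{2a+1}\Z_p$. So the $m$ with $a<e/2$
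contribute a $p^e$-periodic density. The other $m$ have measure
$O(p^{-ce})$, and $O(1/p)$ when $e=1$. This gives the first two bounds.

The argument for the third is that of \cite{Ku}, and we may take $p$ large.
For all but a proportion $O(1/p)$ of $h\in\mathbb F_p^s$, the polynomials
$Q-\epsilon\cdot h$, $\epsilon\in\{0,1\}^s$, have disjoint sets of critical
values. Their Galois covers of the $y$-line are then linearly disjoint over
$\overline{\mathbb F}_p$, since the affine line has no nontrivial tame
unramified cover. So for every set of vertices $\epsilon$, the curve
$\{Q(m_\epsilon)=y+\epsilon\cdot h\}$ is absolutely irreducible, and has
$p+O(\sqrt p)$ points by Weil's bound. Expand the norm.
\end{proof}

\section{Fluctuation estimates}\label{s3}
\subsection{Fluctuations in norm}
Given $R_1,\dots,R_k\in\Z[n]$ and $l\in\Z$, put $R_0=0$. Walsh's reduced
family consists of
\begin{equation}\label{red}
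R_1,\dots,R_{k-1}\quad\text{and}\quad
R_k(n)-R_k(n+l)+R_i(n+l)\quad(0\le i<k).
\end{equation}
We merge polynomials that differ by a constant and delete constant ones. By
\cite[Section 4]{W}, the family can be ordered before each step so that,
whatever the values of $l$, it becomes empty after $O_{k,d}(1)$ steps.
Part (a) below is a form of \cite[Lemma 3.5]{FHK}, and part (b) quantifies
Walsh's argument.

\begin{lemma}\label{walsh}
Let $\deg R_i\le d$, let $f_i:X\to[-1,1]$, and put
$B_K^\theta=\E_{n\in[K]}\theta(n)\prod_if_i\circ T^{R_i(n)}$ for a real
weight $\theta$. With constants depending only on $k$ and $d$:
\begin{itemize}
\item[\rm(a)] $\|B_K^\theta\|_1\les\|\theta\|_{U^s[K]}$ for some $s$.
\item[\rm(b)] If integers $K_1<K_1'\le K_2<\dots<K_J'$ satisfy
$\|B^1_{K_j'}-B^1_{K_j}\|_1>\eta$ for all $j$, then $J\le\eta^{-C}$.
\end{itemize}
\end{lemma}
\begin{proof}
Both claims are clear for the empty family. We induct on the number of
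reduction steps.

(a) Extend $\theta$ by zero outside $[K]$. Put
$f_0=\operatorname{sgn}B_K^\theta$ and
$$\phi=\E_{n\in[K]}\theta(n)\prod_{0\le i<k}f_i\circ T^{R_i(n)-R_k(n)}.$$
Then $\|B_K^\theta\|_1=\langle f_k,\phi\rangle\le\|\phi\|_2$. Expanding
gives $\|\phi\|_2^2\le K^{-1}\sum_{|l|<K}\|B^{(l)}\|_1$, where $B^{(l)}$ is
an average along \eqref{red} with weight $\theta(n)\theta(n+l)$. Apply the
induction hypothesis and H\"older's inequality.

(b) We may take $\eta$ small and $J\ge\eta^{-6}$. Put
$\psi_j=1_{[K_j']}/K_j'-1_{[K_j]}/K_j$ and
$D_j=B^1_{K_j'}-B^1_{K_j}$. With $f_0=\operatorname{sgn}D_j$, define
$$\phi_j=\sum_l\psi_j(l)\prod_{0\le i<k}f_i\circ T^{R_i(l)-R_k(l)}.$$
Then $|\phi_j|\le2$ and $\langle f_k,\phi_j\rangle>\eta$, so
$\|\sum_j\phi_j\|_2^2\ge\eta^2J^2$. Hence there is $j'$ such that
$\langle\phi_j,\phi_{j'}\rangle\ge\eta^2/2$ for at least $\eta^3J$ indices
$j\le j'-\eta^{-3}$. Every jump forces $K_j'\ge(1+\eta/2)K_j$, so these
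indices satisfy $K_j'\le\eta^3K_{j'}$.

For such $j$, the expression $D_j$ with $\phi_{j'}$ in place of $f_k$ has
$L^1$ norm at least $\eta^2/2$. In $\phi_{j'}\circ T^{R_k(n)}$, replace $l$
by $n+l$ inside the product. For $n\le K_j'$ this costs at most $4\eta^3$.
We obtain
$$\sum_l|\psi_{j'}(l)|\,\|D_j^{(l)}\|_1\ge\eta^2/4,$$
where $D_j^{(l)}$ is the $j$th difference of averages along \eqref{red},
formed with functions that do not depend on $j$. So for some $l$, at least
$\eta^6J$ indices satisfy $\|D_j^{(l)}\|_1>\eta^3$. The induction hypothesis
finishes the proof.
\end{proof}

\subsection{Fluctuations of nilsequences}
\begin{lemma}\label{nil}
Let $\psi$ be a nilsequence on $\Z^3$ of size at most $\Delta$. Let $(B_t)$
be a finite increasing chain of boxes. Suppose that, for $t'\le t$, each
side of $B_{t'}$ is at most $e^\Delta2^{t'-t}$ times the corresponding side
of $B_t$. Then
$$\Var_{e^{-\Delta}}\big((\E_{B_t}\psi)_t\big)\le\exp(\Delta^C).$$
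\end{lemma}
\begin{proof}
We induct on the step $r$, the case $r=0$ being trivial. Vertical Fourier
expansion, and passage to rational subgroups, conjugates and quotients, only
replace $\Delta$ by $\Delta^C$; see the appendices of \cite{Leng}. By (V2)
we may discard $\Delta^C$ consecutive indices at any stage. In particular we
may assume that all sides exceed any prescribed $\exp(\Delta^C)$.

By Fourier expansion and (V1), after enlarging $\Delta$, we may assume that
$\psi=F(g\Gamma)$ has a $G_{(r)}$-vertical frequency $\xi$. If $\xi=0$, the
step drops. Otherwise let $t^*$ be the last index with
$|\E_{B_t}\psi|>e^{-\Delta}$. All later terms, or all terms if there is no
such index, are approximated by $0$.

Apply Theorem \ref{equi} on $B_{t^*}$, and discard the $\Delta^C$ indices
up to $t^*$. On the remaining boxes, replacing $\varepsilon$ by a single
constant $\varepsilon_0$ changes $\psi$ by at most $e^{-\Delta}/3$. On each
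residue class modulo the period of $\gamma$, we are left with
$F(\varepsilon_0g'\gamma_0\Gamma)$ for a fixed rational $\gamma_0$ of
controlled height. This is a nilsequence on $\gamma_0^{-1}G'\gamma_0$. It is
invariant under the central subgroup $G'_{(r)}$, so it has step less than
$r$. The classes have equal shares in every remaining box, up to a
negligible error. Conclude by the induction hypothesis and (V1).
\end{proof}

\section{Proof of Theorem \ref{unif}: reduction to three propositions}\label{s4}
Fix $s$ large enough for Lemmas \ref{conc} and \ref{walsh} with $2k$
polynomials. If $N\le N'\le(1+\varepsilon)N$ and $N$ is large, then
$|A_N-A_{N'}|\les\varepsilon$, and $M_NF\les M_{N'}F$ for $F\ge0$. So it
suffices to treat $N_t=\lambda2^t$ for each fixed $\lambda\in[1,2]$.

Let $u_t=A_{N_t}$ if $w=1$. If $w=\Lambda$, let $u_t$ be the same average
with weight $\Lambda_{N_t}$. Put $F_t=u_t^2$, so that $0\le F_t\les1$. Lemma
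\ref{walsh}(a) and \eqref{cr1} give $\|A_{N_t}^2-F_t\|_1\les t^{-2}$. It
therefore remains to prove that
\begin{equation}\label{goal}
M_{N_t}F_t\to0\quad\text{almost everywhere.}
\end{equation}

Write $\kappa=\deg Q$ and $D=L\kappa\ge d+1$. Let $Y_t$ be $N_t^D$ times the
leading coefficient of $Q$. Let $\rho_t$ be the law of
$\lfloor Y_t\zeta^\kappa\rfloor$, where $\zeta$ is uniform in $[0,1]$. It is
supported on $[0,Y_t]$ and nonincreasing there. Summation by parts gives
\begin{equation}\label{rho}
\sum_y|\rho_t(y+1)-\rho_t(y)|\les N_t^{-1},\qquad
|\hat\rho_t(\xi)|\les(Y_t\|\xi\|)^{-1/\kappa},
\end{equation}
where $\hat\rho_t(\xi)=\sum_y\rho_t(y)e(\xi y)$ and $\|\xi\|$ is the
distance to $\Z$. For large $j$ define
$$z_j=2^{2^j},\qquad W_j=\prod_{p\le z_j}p^{z_j},\qquad t_j=z_j^{200}.$$
If $t\ge t_j$, then $W_j\le4^{t^{1/100}}=N_t^{o(1)}$. Let $j(t)$ be the
largest $j$ with $t_j\le t$.

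Put $\ell_t=2^{Dt+r_0}$, with a fixed integer $r_0$ such that
$\ell_t\ge8Y_t$. Give the $2$-adic integers $\Z_2$ their Haar measure. For
$\omega\in\Z_2$, let $\omega_t\in[0,\ell_t)$ be its residue modulo $\ell_t$.
The integer intervals $I_t(\omega)=[0,\ell_t)-\omega_t$ contain $0$ and
increase with $t$. For $t\ge t_j$ define
$$S_t^j(x,\omega):=\E_{a\bmod W_j}\,\sigma_{W_j}(a)\
\E_{y\in I_t(\omega),\ y\equiv a\,(W_j)}F_t(T^yx).$$

\begin{prop}[Fixed modulus]\label{p1}
For every large $j$, $S^j_t\to0$ almost everywhere on $X\times\Z_2$.
\end{prop}
\begin{prop}[Large scales]\label{p2}
$\big\|\sup_{t\ge t_{j+1}}|S_t^{j+1}-S_t^j|\big\|_{L^1(X\times\Z_2)}\les j^{-2}$.
\end{prop}
\begin{prop}[Small scales]\label{p3}
Almost everywhere on $X$,
$$M_{N_t}F_t-\sum_y\rho_t(y)\sigma_{W_{j(t)}}(y)\,F_t\circ T^y\to0.$$
\end{prop}

\begin{proof}[Proof of \eqref{goal} (accepting Propositions \ref{p1}--\ref{p3})]
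Telescope from a fixed $j_0$ to $j(t)$, and then let $j_0\to\infty$.
Propositions \ref{p1} and \ref{p2} show that $S_t^{j(t)}\to0$ almost
everywhere. So for almost every $x$ we can choose $\omega$ such that this
holds at both $(x,\omega)$ and $(x,\omega+\frac13)$. The residues of
$\omega$ and $\omega+\frac13$ differ by $\pm\ell_t/3+O(1)$ modulo $\ell_t$.
Hence one of the two intervals $I_t$ contains $[0,Y_t]$.

The range $y\le\varepsilon Y_t$ has $\rho_t\sigma_{W_{j(t)}}$-mass
$\varepsilon^{1/\kappa}+o(1)$, and beyond it
$\rho_t\le(\varepsilon Y_t)^{-1}$. Since $F_t\ge0$, the sum in Proposition
\ref{p3} is
$$\les\varepsilon^{1/\kappa}+o(1)+\varepsilon^{-1}
\big(S_t^{j(t)}(x,\omega)+S_t^{j(t)}(x,\omega+\tfrac13)\big).$$
Let $t\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Estimates on residue classes}\label{s5}
In this section $W=W_j$, $z=z_j$ and $t\ge t_j$. Except in the proof of
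Proposition \ref{p1}, the $f_i:\Z\to[-1,1]$ are arbitrary, and $u_t,F_t$ are
formed with the shift $y\mapsto y+1$. For $b\in[W]$ put
$$u_{t,b}(y)=\E_{n\in[N_t/W]}\prod_if_i\big(y+P_i(b+Wn)\big).$$
Let $\mathcal B=[W]$ if $w=1$, and let $\mathcal B$ be the set of reduced
residues if $w=\Lambda$. Let $A$ be the absolute value of the product of the
leading coefficients of all $P_i$ and $P_i-P_{i'}$, $i\ne i'$, and put
$q=AW^d$. A progression of difference $W$ is called \emph{long} at scale $t$
if its diameter is at least $N_t^{d+1/2}$.

\subsection{Control by box norms}
\begin{lemma}\label{loc}
Let $\Pi$ be long at scale $t$, let $H\le N_t^{1/2}$, and let
$\delta\ge N_t^{-c}$.
\begin{itemize}
\item[\rm(a)] If $\E_\Pi|u_{t,b}|\ge\delta$, then
$\E_{y\in\Pi}\Box_{q,H}f_i(y+P_i(b))\ge\delta^C$ for every $i$.
\item[\rm(b)] If $h:\Z\to[-1,1]$ and
$|\E_\Pi\,h\,u_{t,b}u_{t,b'}|\ge\delta$, then
$\E_\Pi\Box_{q,H}h\ge\delta^C$.
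\item[\rm(c)] $\E_\Pi\big|F_t-\E_{b,b'\in\mathcal B}u_{t,b}u_{t,b'}\big|\les z^{-c}$.
\end{itemize}
\end{lemma}
\begin{proof}
Identify $\Pi$ with a cyclic group, and restrict $f_i(\cdot+P_i(b))$ to it.
Then $u_{t,b}$ becomes the average along the integer polynomials
$$R_{i,b}(n)=W^{-1}\big(P_i(b+Wn)-P_i(b)\big).$$
Only a proportion $O(N_t^{-1/2})$ of the points is affected by wrapping
around. The leading coefficients of $R_{i,b}$ and $R_{i,b}-R_{i',b}$ divide
$q/W$. So (a) follows from Lemma \ref{conc}, with
$\operatorname{sgn}u_{t,b}$ as one of the other functions.

For (b), write $u_{t,b}u_{t,b'}$ as an average over $(n,n')$. Replace this
pair by $(n+l,n'+l)$ and average over $l\in[N_t^{3/4}]$, at a cost
$O(N_t^{-1/5})$. Fix $(n,n')$ by pigeonholing and apply Lemma \ref{conc} in
the variable $l$.

For (c), split $n$ into classes modulo $W$. If $w=\Lambda$, also use Lemma
\ref{walsh}(a) and \eqref{cr2}.
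\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Since $S_t^j\le2W_j\,\E_{y\in I_t(\omega)}F_t(T^yx)$, it suffices to show
that the last mean tends to $0$. Fix any large $j$, and let $x$ satisfy the
two-sided Birkhoff theorem for all the functions $\Box_{q,H}f_i$. Apply
Lemma \ref{loc} along the orbit of $x$.

Suppose that, for infinitely many $t$, some class $\Pi$ in $I_t(\omega)$ and
some $b$ satisfy $\E_\Pi|u_{t,b}|\ge\delta$. Part (a) then gives
$2W\int\Box_{q,H}f_i\ge\delta^C$ for all $H$ and $i$. By \eqref{box}, this
contradicts $\hk{f_i}_s=0$. So part (c) shows that the upper limit of the
mean is $O(z_j^{-c})$, and $j$ is arbitrary.
\end{proof}

\subsection{The variation of local means}
A \emph{cell} of generation $t$ is the intersection of a class modulo $W$
with an interval $[a\ell_t,(a+1)\ell_t)$, $a\in\Z$. Let $\mathcal C_t(y)$ be
the cell of generation $t$ that contains $y$.

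\begin{thm}\label{var}
Let $\eta=j^{-2}$. For every $t^*\ge t_j$,
$$\E_{y\in[0,\ell_{t^*})}\Var_{C\eta}
\big((\E_{\mathcal C_t(y)}F_t)_{t_j\le t\le t^*}\big)\le\exp\exp(\log^Cj).$$
\end{thm}
\begin{proof}
By Lemma \ref{loc}(c) and (V1), we may replace $F_t$ by $u_{t,b}u_{t,b'}$
for fixed $b,b'$. For a tuple $\mathbf h=(h_1,\dots,h_{2k})$ put
$$\beta_t(\mathbf h;y)=\E_{y'\in\mathcal C_t(y)}\E_{n,n'\in[N_t/W]}
\prod_{i\le k}h_i\big(y'+WR_{i,b}(n)\big)\,h_{k+i}\big(y'+WR_{i,b'}(n')\big).$$
From now on $h_i=f_i(\cdot+P_i(b))$ and $h_{k+i}=f_i(\cdot+P_i(b'))$, so
that $\beta_t(\mathbf h;y)$ is the sequence to be studied. Values of the
functions outside $\mathcal C_t(y)$ affect it only by $O(N_t^{-1/2})$. Put
$\tau=\exp(-\log^{C_0}j)$ with $C_0$ large. Since $t\ge t_j$, errors of size
$N_t^{-c}$ are much smaller than $\tau$.

\smallskip\noindent\textbf{Step 1. Regularization.}
An \emph{atom} is a function $\Z\to[-1,1]$ that, on each class modulo $q$,
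is a nilsequence of degree less than $s$ and size at most $1/\tau$. For a
cell $\mathcal C$, let $\|\cdot\|_{\mathcal C}$ be the gauge of the closed
convex hull of the restrictions of atoms to $\mathcal C$. We use a convex
form of the boosting argument of \cite{TTV}. Let $\Psi(a)=a^2/2$ for
$|a|\le1$ and $\Psi(a)=|a|-1/2$ otherwise. Define
$$\Phi_i(\mathcal C)=\max_\phi
\Big(\E_{\mathcal C}\big(h_i\phi-\Psi(\phi)\big)-\tau\|\phi\|_{\mathcal C}\Big)
\in[0,\tfrac12].$$
A maximizer $\phi$ exists and has $\|\phi\|_{\mathcal C}\le1/(2\tau)$. Put
$g_{i,\mathcal C}=\Psi'(\phi)$, which takes values in $[-1,1]$. Optimality
says that $h_i-g_{i,\mathcal C}$ is a subgradient of
$\tau\|\cdot\|_{\mathcal C}$ at $\phi$. In particular
\begin{equation}\label{orth}
|\E_{\mathcal C}(h_i-g_{i,\mathcal C})\psi|\le\tau\quad\text{for every atom }\psi.
\end{equation}
It also follows that the objective at any other $\phi_1$ is below the
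maximum by at least
$$\E_{\mathcal C}\big(\Psi(\phi_1)-\Psi(\phi)-\Psi'(\phi)(\phi_1-\phi)\big)
\ge\tfrac12\E_{\mathcal C}|\Psi'(\phi_1)-\Psi'(\phi)|^2.$$
Partition $\mathcal C$ into subcells $\mathcal C'$ of any generations. On
each of them take $\phi_1$ to be the restriction of the maximizer for
$\mathcal C$. Restriction does not increase the gauge, so
\begin{equation}\label{energy}
\sum_{\mathcal C'}\frac{|\mathcal C'|}{|\mathcal C|}\Phi_i(\mathcal C')
-\Phi_i(\mathcal C)\ge\frac12\sum_{\mathcal C'}\frac{|\mathcal C'|}{|\mathcal C|}
\E_{\mathcal C'}|g_{i,\mathcal C'}-g_{i,\mathcal C}|^2.
\end{equation}
Let $g_{i,t}$ be the function that equals $g_{i,\mathcal C}$ on each cell
$\mathcal C$ of generation $t$, and put $\mathbf g_t=(g_{i,t})_i$.

\smallskip\noindent\textbf{Step 2. The uniform part.}
Put $t^-=\lfloor t/(4D)\rfloor$, so that $\ell_{t^-}$ is comparable to
$N_t^{1/4}$. We claim that
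\begin{equation}\label{swap}
\beta_t(\mathbf h;y)=\beta_t(\mathbf g_{t^-};y)+O(\eta).
\end{equation}
Suppose not. Telescope, and apply Lemma \ref{loc}(a) with
$H=\lfloor N_t^{1/2}\rfloor$, followed by \eqref{box}. For some $i$, and for
a proportion $\eta^C$ of the points $y'\in\mathcal C_t(y)$, the function
$h_i-g_{i,t^-}$ has $U^s$ norm at least $\eta^C$ on $y'+q[sH]$. By Theorem
\ref{inv} it has correlation at least $\exp(-\log^Cj)$ there with a
nilsequence of size at most $\log^Cj$. We may take the nilsequence real.

Up to a proportion $O(N_t^{-1/5})$, each of these progressions is a union of
classes modulo $q$ in cells of generation $t^-$. So the best nilsequence
correlation on such a class is at least $\exp(-\log^Cj)$ on average.
Assembling the best nilsequences into atoms contradicts \eqref{orth} when
$C_0$ is large.

\smallskip\noindent\textbf{Step 3. The structured part.}
We claim that, for all $y$ and $t''\ge t_j$,
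\begin{equation}\label{struct}
\Var_{C\eta}\big((\beta_t(\mathbf g_{t''};y))_{t_j\le t\le t''}\big)
\le\exp(\tau^{-C}).
\end{equation}
Approximate $\Psi'$ on $[-1/\tau,1/\tau]$, within $\eta$, by a Bernstein
polynomial of degree $\tau^{-C}$. On $\mathcal C_{t''}(y)$, each $g_{i,t''}$
is then uniformly within $2\eta$ of a function bounded by $2$ which is a
linear combination of products of at most $\tau^{-C}$ atoms. Its
coefficients have total mass at most $\exp(\tau^{-C})$.

Insert these functions. Split $y'$ into classes modulo $q$, and $n,n'$ into
classes modulo $q/W$. The classes may be given equal weights at a cost
$O(N_t^{-1/2})$. Now expand. On each triple of classes, each term is a
nilsequence in three variables, of bounded degree and size at most
$\tau^{-C}$, averaged over a chain of boxes as in Lemma \ref{nil}. That
lemma, with $\Delta$ a large power of $1/\tau$, and (V1) give
\eqref{struct}.

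\smallskip\noindent\textbf{Step 4. Short ranges.}
Let $t_j\le t'\le t''\le8Dt'$, and let $\mathcal C$ be a cell of generation
$t''$. We claim that
\begin{equation}\label{short}
\E_{y\in\mathcal C}\Var_{C\eta}
\big((\beta_t(\mathbf h;y))_{t'\le t\le t''}\big)\le\eta^{-C}.
\end{equation}
By (V2) we may assume $t''\le(1+\frac1{4d})t'$. Then cells of generation
$t'$ are long at every scale $t\le t''$. View such a cell as a cyclic group,
as in Lemma \ref{loc}. By Lemma \ref{walsh}(b) and (V3), the sequence
$$\gamma_t(y)=\E_{\mathcal C_{t'}(y)}u_{t,b}u_{t,b'}$$
has $\Var_\eta\le\eta^{-C}$ for every $y$. So $\gamma_t$ is within $\eta$ of
$\gamma_t^+-\gamma_t^-$, where $0\le\gamma_t^\pm\le\eta^{-C}$ and both
functions increase as $t$ decreases.

Now $\beta_t(\mathbf h;y)=\E_{\mathcal C_t(y)}\gamma_t$. As $t$ decreases,
$Z_t=\E_{\mathcal C_t(y)}\gamma_t^\pm$ is a nonnegative submartingale. Along
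any sequence of stopping times, the expected sum of its squared increments
is at most $\sup Z^2\le\eta^{-C}$. Apply this to the marks in (V3) to get
\eqref{short}.

\smallskip\noindent\textbf{Step 5. Stopping times.}
Fix $y$ and put $a_0=t^*$. Given $a_r\ge t_j$, let $e_r$ be the largest
$t\in[t_j,a_r]$ such that
$$\sum_i\E_{\mathcal C_t(y)}|g_{i,a_r}-g_{i,t^-}|^2>\eta^2,$$
and put $a_{r+1}=e_r^-$. Stop if there is no such $t$, or if $a_{r+1}<t_j$.

Partition a cell of generation $a_r$ reached by this process into cells of
generation $a_{r+1}$ where $e_r$ exists, and cells of generation $t_j$
elsewhere. By \eqref{energy}, the mean of $\sum_i\Phi_i$ increases by at
least $\eta^2/2$ times the proportion of points at which $e_r$ exists. Since
$0\le\sum_i\Phi_i\le k$, the mean number of steps is $O(\eta^{-2})$.

For $e_r<t\le a_r$, and for all $t_j\le t\le a_r$ if $e_r$ does not exist,
\eqref{swap} gives
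$\beta_t(\mathbf h;y)=\beta_t(\mathbf g_{a_r};y)+O(\eta)$. These ranges are
covered by \eqref{struct}. The ranges $a_{r+1}<t\le e_r$, $t\ge t_j$, are
covered by \eqref{short}, because the event $\{e_r=t\}$ is a union of cells
of generation $t$. Summing with (V2) gives the bound $\exp(\tau^{-C})$.
\end{proof}

\section{The large scale estimate}\label{s6}
The next lemma turns a variation bound on residue classes into a maximal
estimate with a gain.

\begin{lemma}\label{gain}
Let $G_1,G_2$ be finite abelian groups with probability measures
$\mu_1,\mu_2$, and let $m_2$ be the uniform measure on $G_2$. Suppose that
the nontrivial Fourier coefficients of $\mu_2$ have modulus at most
$\gamma\in(0,1]$. Put
$$\mathcal M\beta(y)=\int\beta(y+a)\,d\big(\mu_1\otimes(\mu_2-m_2)\big)(a).$$
Then every finite sequence $\beta_t:G_1\times G_2\to[-1,1]$ satisfies
$$\E_y\max_t|\mathcal M\beta_t(y)|\les
\eta+\gamma^{1/3}\big(1+\E_y\Var_\eta((\beta_t(y))_t)\big).$$
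\end{lemma}
\begin{proof}
First suppose that $0\le\beta_t\le1$ increases with $t$. Fix $y_1\in G_1$.
Put $\bar\beta_t(y_2)=\int\beta_t(y_1+a,y_2)\,d\mu_1(a)$, and let $b_t$ be
the mean of $\bar\beta_t$. Then
$$\mathcal M\beta_t(y_1,y_2)=\int\bar\beta_t(y_2+a)\,d\mu_2(a)-b_t.$$
Both terms increase with $t$, and by Parseval's identity the difference has
norm at most $\gamma$ in $L^2(G_2)$. Let $R=\lceil\gamma^{-2/3}\rceil$. The
level sets of $t\mapsto\lfloor Rb_t\rfloor$ are at most $R+1$ intervals. On
each of them, $|\mathcal M\beta_t|$ exceeds the larger of its two endpoint
values by at most $1/R$. Hence
$$\E_{y_2}\max_t|\mathcal M\beta_t|\le R^{-1}+\gamma\sqrt{2R+2}\les\gamma^{2/3}.$$

In general, replace each sequence $\beta_t(y)$ by an approximant with values
in $[-1,1]$ that attains $\Var_\eta$. This costs $2\eta$. Replace it by $0$
wherever its variation exceeds $\gamma^{-1/3}$. By Markov's inequality this
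costs $2\gamma^{1/3}\E_y\Var_\eta$. What remains is a difference of two
increasing families with values in $[0,2\gamma^{-1/3}]$, to which the first
case applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
By monotone convergence we may restrict to $t_{j+1}\le t\le t^*$. Replacing
$x$ by $T^{-\omega_{t^*}}x$ preserves measure. So it suffices to prove the
bound for functions on $\Z$, with a base point $y$ uniform in
$[0,\ell_{t^*})$.

Fix one of the intervals of length $\ell_{t_{j+1}}$ that tile this range.
Let $\beta_t(a)$ be the mean of $F_t$ on the class $a$ modulo $W_{j+1}$,
within the interval of generation $t$ that contains the fixed one. Factor
$W_{j+1}=W'W''$, where $W'$ is composed of the primes $p\le z_j$ and $W''$
of the others. For $y$ in the fixed interval,
$$S_t^{j+1}=\E_a\,\sigma_{W'}(a)\sigma_{W''}(a)\beta_t(y+a),\qquad
S_t^j=\E_a\,\sigma_{W_j}(a)\beta_t(y+a)+O(W_{j+1}/\ell_t).$$
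Lemma \ref{dens} gives
$\|\sigma_{W'}-\sigma_{W_j}\|_1\les z_j2^{-cz_j}$. Therefore
$$S_t^{j+1}-S_t^j=\mathcal M\beta_t(y)+O(j^{-2}),$$
where $\mu_1,\mu_2$ have densities $\sigma_{W'},\sigma_{W''}$. By
\eqref{gauss} we may take $\gamma=z_j^{-c}$.

The residue of $y$ modulo $W_{j+1}$ is uniform up to a factor $2$. Apply
Lemma \ref{gain}, average over the intervals, and use Theorem \ref{var} for
$W_{j+1}$. The result is
$$\les j^{-2}+2^{-c2^j}\exp\exp(\log^Cj)\les j^{-2}.\qedhere$$
\end{proof}

\section{The small scale estimate}\label{s7}
We now prove Proposition \ref{p3}. Fix a large $t$ and drop it from the
notation $N_t,Y_t,\rho_t,F_t$. Put $W=W_{j(t)}$ and $z=z_{j(t)}$, so that
$t^{1/400}\le z\le t^{1/200}$.

\subsection{Major arcs approximation}
We use the classical estimates of Weyl, Vinogradov and Siegel--Walfisz
\cite{Hua}. For a large enough fixed integer $B$, they describe
$$\mathfrak m(\xi)=\E_{m\in[N^L]}v(m)e(\xi Q(m))$$
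as follows. If $\|\xi-\theta\|\le t^B/Y$ for some $\theta$ of order at most
$t^B$, then
$\mathfrak m(\xi)=\mathsf G(\theta)\hat\rho(\xi-\theta)+O(t^{-2})$.
Otherwise $\mathfrak m(\xi)=O(t^{-2})$.

Put $r=400B$. Let $\mathcal S$ be the family of sets of at most $r$ primes
from $(z,z^r]$. Let $\Theta$ consist of the $\theta$ whose order divides
$W\prod_{p\in S}p^r$ for some $S\in\mathcal S$. This set contains every
$\theta$ of order at most $t^B$. It has $N^{o(1)}$ elements, which are
$N^{-o(1)}$-separated. By \eqref{gauss} and \eqref{rho}, if $B$ is large,
$$\mathfrak m(\xi)=\sum_{\theta\in\Theta}\mathsf G(\theta)\hat\rho(\xi-\theta)+O(t^{-2})$$
uniformly in $\xi$. Put $\chi_S=\prod_{p\in S}(\sigma_{p^r}-1)$. Then
$\sum_{\theta\in\Theta}\mathsf G(\theta)e(-\theta y)
=\sigma_W(y)\sum_{S\in\mathcal S}\chi_S(y)$. For $n\in\Z$ define
$$\alpha_S(x,n)=\sum_y\rho(y)\sigma_W(y)\chi_S(y-Wn)F(T^yx).$$
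By the spectral theorem,
$\|M_NF-\sum_{S\in\mathcal S}\alpha_S(\cdot,0)\|_2\les t^{-2}$. The term
$S=\emptyset$ is the sum in Proposition \ref{p3}. So it suffices to find a
fixed $R\in\Z_+$ such that
\begin{equation}\label{mom}
\int_X\Big|\sum_{S\ne\emptyset}\alpha_S(x,0)\Big|^{2R}d\nu(x)\les t^{-2}.
\end{equation}

For fixed $x$, the function $\alpha_S(x,n)$ depends only on the residues
$n_p=n\bmod p^r$ with $p\in S$. It has mean zero in each of them. Regard the
$n_p$ as independent uniform variables, and for $U\in\mathcal S$ put
$$V_U=\sum_{S\supseteq U,\ S\ne\emptyset}
\E\big[\alpha_S^2\,\big|\,(n_p)_{p\in U}\big].$$

\begin{lemma}\label{cv}
We have $V_U\les z^{-c}$, uniformly in $x$, $U$ and $(n_p)_{p\in U}$.
\end{lemma}

\begin{proof}[Proof of \eqref{mom} (accepting Lemma \ref{cv})]
By \eqref{rho}, $\alpha_S(T^{Wn}x,0)=\alpha_S(x,n)+O(N^{-1/3})$ for
$n\in[N^{1/2}]$. Replace $x$ by $T^{Wn}x$ in \eqref{mom} and average over
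these $n$. On expanding the power we get $z^{O_R(1)}$ terms, each with
period $z^{O_R(1)}$ in $n$. Thus, up to $O(N^{-1/4})$, the left side of
\eqref{mom} equals $\int_X\E|\sum_{S\ne\emptyset}\alpha_S|^{2R}\,d\nu$, with
independent $n_p$.

The Rosenthal inequality for canonical $U$-statistics
\cite[Section 2]{GLZ}, combined with decoupling \cite{dlPG}, states that
$$\E\Big|\sum_{S\ne\emptyset}\alpha_S\Big|^{2R}\les_{r,R}\sum_U\E\,V_U^R.$$
Also $\sum_U\E V_U\le2^rV_\emptyset\les1$. So Lemma \ref{cv} bounds the
right side by $O_R(z^{-c(R-1)})$. This is $O(t^{-2})$ for large $R$.
\end{proof}

\subsection{Proof of Lemma \ref{cv}}
Fix an integer $n$ with the given residues for $p\in U$.

\smallskip\noindent\textbf{The terms $S\ne U$.}
Expand $\chi_{S\setminus U}$ in a Fourier series. By Parseval's identity,
these terms add up to at most
$$\sum_\theta|\mathsf G(\theta)|^2
\Big|\sum_y\rho(y)\sigma_W(y)\chi_U(y-Wn)F(T^yx)e(-\theta y)\Big|^2.$$
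Here $\theta$ runs over the nonzero elements of $\Theta$ whose order is
coprime to $W\prod_{p\in U}p$. For these, $|\mathsf G(\theta)|\les z^{-c}$.
The measure $\rho\,\sigma_W|\chi_U(\cdot-Wn)|$ has mass $O(1)$. By
coprimality and \eqref{rho}, its Fourier coefficient at the difference of
two distinct such $\theta$ is $O(N^{-1/2})$. So the Gram matrix of the
characters $e(\theta\,\cdot)$ for this measure has norm $O(1)$. Bessel's
inequality gives the bound $O(z^{-c})$.

\smallskip\noindent\textbf{The term $S=U\ne\emptyset$.}
Cut the nonnegative integers into intervals of length
$\lceil2N^{d+1/2}\rceil$. Since $\rho$ is monotone and $Y\ge N^{d+1}$,
replacing $\rho$ by its mean on each interval costs $O(N^{-1/(2\kappa)})$ in
$\ell^1$. Split the intervals into classes modulo $W$. It then suffices to
show that
\begin{equation}\label{last}
|\E_{y\in\Pi}\,\chi_U(y-Wn)F(T^yx)|\les z^{-c}
\end{equation}
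for every long progression $\Pi$.

By Lemma \ref{dens} we may replace $\chi_U$ by the bounded function
$h=\prod_{p\in U}(\tilde\sigma_p-1)$, at a cost $O(1/z)$. By Lemma
\ref{loc}(c) we may then replace $F$ by $u_{t,b}u_{t,b'}$. The primes in $U$
do not divide $q=AW^d$. So for $H=\lfloor N^{1/2}\rfloor$, Lemma \ref{dens}
gives
$$\E_{y\in\Pi}\Box_{q,H}h(y-Wn)=
\prod_{p\in U}\|\tilde\sigma_p-1\|_{U^s(\mathbb F_p)}^{2^s}+O(N^{-1/3})
\les z^{-c}.$$
Lemma \ref{loc}(b) now yields \eqref{last}. This proves Lemma \ref{cv}, and
with it Proposition \ref{p3} and Theorems \ref{unif} and \ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{BL} V. Bergelson, A. Leibman, A nilpotent Roth theorem,
\emph{Invent. Math.} 147 (2002).
\bibitem{B89} J. Bourgain, Pointwise ergodic theorems for arithmetic sets,
\emph{Publ. Math. IH\'ES} 69 (1989).
\bibitem{B90} J. Bourgain, Double recurrence and almost sure convergence,
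\emph{J. Reine Angew. Math.} 404 (1990).
\bibitem{CF} Q. Chu, N. Frantzikinakis, Pointwise convergence for cubic and
polynomial multiple ergodic averages of non-commuting transformations,
\emph{Ergodic Theory Dynam. Systems} 32 (2012).
\bibitem{dlPG} V. de la Pe\~na, E. Gin\'e, \emph{Decoupling}, Springer, 1999.
\bibitem{E} T. Eisner, Nilsystems and ergodic averages along primes,
\emph{Ergodic Theory Dynam. Systems} 40 (2020).
\bibitem{FK} J. Fornal, B. Krause, Double recurrence and almost sure
convergence: primes and weighted theory, arXiv:2603.22203.
\bibitem{FHK} N. Frantzikinakis, B. Host, B. Kra, The polynomial
multidimensional Szemer\'edi theorem along shifted primes,
\emph{Israel J. Math.} 194 (2013).
\bibitem{GLZ} E. Gin\'e, R. Lata\l a, J. Zinn, Exponential and moment
inequalities for $U$-statistics, in \emph{High Dimensional Probability II},
Birkh\"auser, 2000.
\bibitem{HK} B. Host, B. Kra, Nonconventional ergodic averages and
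nilmanifolds, \emph{Ann. of Math.} 161 (2005).
\bibitem{HKp} B. Host, B. Kra, Convergence of polynomial ergodic averages,
\emph{Israel J. Math.} 149 (2005).
\bibitem{Hua} L. K. Hua, \emph{Additive Theory of Prime Numbers}, Amer.
Math. Soc., 1965.
\bibitem{HSY} W. Huang, S. Shao, X. Ye, Pointwise convergence of multiple
ergodic averages and strictly ergodic models, \emph{J. Anal. Math.} 139 (2019).
\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan, J. Wright, The
multilinear circle method and a question of Bergelson, preprint.
\bibitem{KMT} B. Krause, M. Mirek, T. Tao, Pointwise ergodic theorems for
non-conventional bilinear polynomial averages, \emph{Ann. of Math.} 195 (2022).
\bibitem{KKL} N. Kravitz, B. Kuca, J. Leng, Quantitative concatenation for
polynomial box norms, arXiv:2407.08636.
\bibitem{Ku} P. Kurlberg, Poisson spacing statistics for value sets of
polynomials, \emph{Int. J. Number Theory} 5 (2009).
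\bibitem{Lp} A. Leibman, Convergence of multiple ergodic averages along
polynomials of several variables, \emph{Israel J. Math.} 146 (2005).
\bibitem{Ln} A. Leibman, Pointwise convergence of ergodic averages for
polynomial sequences of translations on a nilmanifold,
\emph{Ergodic Theory Dynam. Systems} 25 (2005).
\bibitem{Leng} J. Leng, Efficient equidistribution of nilsequences,
arXiv:2312.10772.
\bibitem{LSS} J. Leng, A. Sah, M. Sawhney, Quasipolynomial bounds on the
inverse theorem for the Gowers $U^{s+1}[N]$-norm, arXiv:2402.17995.
\bibitem{MWW} M. Mirek, R. Wan, J. Wright, Pointwise convergence of
polynomial multiple ergodic averages along the primes, preprint, 2025.
\bibitem{Nair} R. Nair, On polynomials in primes and J. Bourgain's circle
method approach to ergodic theorems II, \emph{Studia Math.} 105 (1993).
\bibitem{OAI} OpenAI, Pointwise multiple ergodic averages for mixing
transformations, preprint, 2026, github.com/openai/math.
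\bibitem{Song} H. Song, Pointwise ergodic theorems on nilpotent groups of
arbitrary step, arXiv:2612.34171.
\bibitem{TT} T. Tao, J. Ter\"av\"ainen, Quantitative bounds for Gowers
uniformity of the M\"obius and von Mangoldt functions, arXiv:2107.02158.
\bibitem{TTV} L. Trevisan, M. Tulsiani, S. Vadhan, Regularity, boosting, and
efficiently simulating every high-entropy distribution, in \emph{Proc. 24th
IEEE Conference on Computational Complexity}, 2009.
\bibitem{W} M. Walsh, Norm convergence of nilpotent ergodic averages,
\emph{Ann. of Math.} 175 (2012).
\bibitem{WZ} T. Wooley, T. Ziegler, Multiple recurrence and convergence
along the primes, \emph{Amer. J. Math.} 134 (2012).
\end{thebibliography}
\end{document}
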